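\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\U}{\mathcal{U}_{1,n}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Gorenstein compactifications of $\M_{1,n}$]{A short proof of the classification of Gorenstein modular compactifications of $\M_{1,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bozlee, Kuo, and Neff proved that the modular compactifications of $\M_{1,n}$ by Gorenstein curves with distinct smooth markings are exactly their stacks $\Mbar_{1,n}(Q)$ of $Q$-stable curves. We give a short proof of both directions of this theorem over $\Z[1/6]$. It rests on one explicit operation on curves over a discrete valuation ring, and it needs neither logarithmic geometry nor the properness of Smyth's $m$-stable spaces. The proof also shows that every separated open substack of the stack of such curves without infinitesimal automorphisms lies in some $\Mbar_{1,n}(Q)$.
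\end{abstract}

\maketitle

\section{Introduction}

A degenerating family of smooth pointed curves of genus one can have several Gorenstein limits, and a modular compactification of $\M_{1,n}$ has to select one of them. Smyth \cite{smyth} found a sequence of consistent ways to make the selection, and Bozlee, Kuo, and Neff \cite{bkn} found all of them. The purpose of this paper is to prove their theorem by elementary means.

We begin with the definitions needed to state it. Fix $n \geq 1$. All schemes and stacks are over $\Z[1/6]$. Unless we say otherwise, a \emph{curve} is a connected, reduced, projective Gorenstein curve of arithmetic genus one over an algebraically closed field. A curve consists of its \emph{core}, the smallest connected subcurve of genus one, together with disjoint rational \emph{tails}, each joined to the core at one node.

\begin{definition}
For partitions $P, P'$ of $\{1, \ldots, n\}$, write $P \preceq P'$ if $P'$ refines $P$. Let $\mathfrak{Q}_n$ be the collection of downward closed sets of partitions that omit the discrete partition. We also use a symbol $\bot$, which is declared smaller than every partition.
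\end{definition}

\begin{definition}
Let $C$ be a curve with smooth marked points $p_1, \ldots, p_n$, not necessarily distinct. Let $\bar p_i$ be the image of $p_i$ under the retraction of $C$ onto its core. The \emph{core level} $c(C)$ is the partition in which $i$ and $i'$ share a block when $\bar p_i = \bar p_{i'}$. If $C$ is at worst nodal, its \emph{singularity level} is $s(C) = \bot$. Otherwise $s(C)$ is the partition in which $i$ and $i'$ share a block when $\bar p_i$ and $\bar p_{i'}$ lie on the same component of the core. Thus $s(C) \preceq c(C)$.
\end{definition}

\begin{definition}
Let $\U$ be the stack of curves with $n$ distinct smooth markings and no infinitesimal automorphisms. A \emph{modular compactification} of $\M_{1,n}$ is a nonempty open substack of $\U$ that is proper over $\Z[1/6]$. For $Q \in \mathfrak{Q}_n$, a curve $C$ in $\U$ is \emph{$Q$-stable} if
\[
  s(C) \in Q \cup \{\bot\} \qquad \text{and} \qquad c(C) \notin Q.
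\]
The families with $Q$-stable geometric fibers form a substack $\Mbar_{1,n}(Q) \subseteq \U$.
\end{definition}

In \cite{bkn} the second condition is imposed on the level of every connected subcurve of genus one. This is equivalent, because each such level refines that of the core and $Q$ is downward closed. The two halves of their result are as follows.

\begin{theorem}[Bozlee--Kuo--Neff] \label{thm:construction}
For every $Q \in \mathfrak{Q}_n$, the stack $\Mbar_{1,n}(Q)$ is a modular compactification. It is an irreducible Deligne--Mumford stack containing $\M_{1,n}$.
\end{theorem}

\begin{theorem}[Bozlee--Kuo--Neff] \label{thm:classification}
Every modular compactification of $\M_{1,n}$ equals $\Mbar_{1,n}(Q)$ for a unique $Q \in \mathfrak{Q}_n$.
\end{theorem}

The original proof obtains $Q$-stable limits from the moduli space of radially aligned log curves \cite{rsw} and a contraction theorem for log curves \cite{bozlee}. It obtains their uniqueness from Smyth's description of the semistable tails of elliptic singularities. For the classification, it shows that the equisingular strata of $\U$ are irreducible, uses the $m$-stable spaces to show that a compactification is a union of strata, and then compares the strata by means of test families for all chains of partitions. Blankers and Bozlee \cite{bb} have extended the theorem to colliding markings. Battistella, Di Lorenzo, and Pernice \cite{bdp} have extended it, in characteristic zero, to open substacks with a proper good moduli space, by combining logarithmic geometry with the criteria of $\Theta$- and S-completeness. We do not treat these extensions, or the logarithmic resolutions and interpolating Artin stacks of \cite{bkn}.

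Our proof replaces the steps just listed by two observations. The first is that, once tails are contracted, a model of a smooth pointed curve over a discrete valuation ring is determined by its lattice of regular differentials, and so by a single integer. Blowing up the markings and contracting the old special fiber changes this integer by one and turns the core level into the singularity level. We prove these facts in Section \ref{sec:contractions}. Existence and uniqueness of $Q$-stable limits then take a paragraph each in Section \ref{sec:construction}.

The second observation is that there is no need to decide, stratum by stratum, which curves a compactification contains. One inclusion suffices, and that inclusion uses only separatedness.

\begin{theorem} \label{thm:separated}
Let $\M$ be an open substack of $\U$, and let $Q$ be the set of partitions that occur as singularity levels of curves in $\M$. Then $Q \in \mathfrak{Q}_n$. If $\M$ is separated, then $\M \subseteq \Mbar_{1,n}(Q)$.
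\end{theorem}

We prove this in Section \ref{sec:classification} by applying the same blowup and contraction to constant families. Beyond general facts about curves, surfaces, and stacks, the only inputs to the paper are the preliminary results of \cite{smyth} listed in Section \ref{sec:gorenstein}.

\subsection{Acknowledgements}

Several ideas below are due to others. Finding limits by alternately blowing up markings and contracting the core is Smyth's algorithm \cite[Section 3.3]{smyth}, and the number of steps plays the role of the radius in \cite{rsw}. Our computation of the contraction is an elementary case of the description by residues developed by Neff and Wise \cite{nw}. For a constant family it is a degeneration to an associated graded ring in the manner of Pinkham \cite{pinkham}; in genus one this is the $\mathbb{G}_m$-action of Lekili and Polishchuk \cite{lp}. The proof of Lemma \ref{lem:lattice} adapts the classical comparison of models by a volume form, familiar from the construction of N\'eron models \cite[Chapter 4]{blr}. The two levels were defined in \cite{bkn}, and our names for them follow \cite{bdp}.

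\section{Examples}

The following examples show the basic operation, which we call \emph{rescaling} and write as $Z \mapsto Z^+$. They are not used in the proofs.

\begin{example}
Let $Z$ be the Weierstrass curve $y^2 = x^3 + ax + b$ over $k[[t]]$, marked at infinity. Then $Z^+$ is the model with coordinates $x_+ = t^2x$ and $y_+ = t^3y$, namely
\[
  y_+^2 = x_+^3 + t^4a\,x_+ + t^6b.
\]
Its special fiber is cuspidal, and its regular differentials are generated by $dx_+/y_+ = t^{-1}dx/y$.
\end{example}

\begin{example}
Let $z$ be a local coordinate on a smooth curve $E$. Mark the constant family $Z = E \times \Spec k[[t]]$ with sections $p_1, p_2, p_3$ at $z = 0, t^2, t$. Rescaling twice gives the following models.
\[
\begin{array}{c|ccc}
 \text{model} & \text{special fiber} & s & c \\ \hline
 Z & \text{smooth} & \bot & 123 \\
 Z^+ & \text{cuspidal} & 123 & 12|3 \\
 Z^{++} & \text{tacnodal} & 12|3 & 1|2|3
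\end{array}
\]
To find the $Q$-stable limit, take the first row with $c \notin Q$ and separate any colliding markings onto tails.
\end{example}

\section{Preliminaries}

\subsection{Gorenstein curves of genus one} \label{sec:gorenstein}

Take $m$ copies of $\PP^1$ with coordinates $u_1, \ldots, u_m$. Let $E_m$ be the curve obtained by pinching their origins together so that the complement of the points $u_j = \infty$ has coordinate ring
\begin{equation} \label{eq:Em}
  \Big\{ (f_j) \in \prod_{j=1}^m k[u_j] \;:\; f_1(0) = \cdots = f_m(0), \quad \sum_{j=1}^m f_j'(0) = 0 \Big\}.
\end{equation}
Its singular point is the \emph{elliptic $m$-fold point}. Its smooth locus consists of $m$ affine lines, with coordinates $w_j = 1/u_j$. The same formula defines $E_m$ over $\Z[1/6]$.

We use three facts from \cite{smyth}. A \emph{special point} is a marking or a singular point.

\begin{enumerate}
\item[(S1)] Every curve is the union of its core and disjoint tails, each a nodal tree of smooth rational curves meeting the core in one node. The core is a smooth curve, a nodal cycle of one or more rational curves, or some $E_m$. Its dualizing sheaf is trivial. \cite[Lemmas 2.2, 3.1, 3.3]{smyth}
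\item[(S2)] A curve $C$ with distinct smooth markings lies in $\U$ if and only if every component of a tail has at least three special points, every component of the core contains some $\bar p_i$, and $s(C) \neq c(C)$. \cite[Corollary 2.4]{smyth}
\item[(S3)] The conditions defining $\U$ are open and bounded, so $\U$ is a Deligne--Mumford stack of finite type. (See \cite[Lemmas 3.9, 3.10]{smyth}; by (S2), every curve in $\U$ is stable or $m$-stable for some $m < n$.)
\end{enumerate}

We note two consequences of (S1). First, a nonzero section of the dualizing sheaf of a curve is a generator on the core extended by zero, so its zero set is exactly the union of the tails. Second, if $D$ is a nonzero effective divisor in the smooth locus of a core $E$, then
\begin{equation} \label{eq:vanishing}
  H^1(E, \OO(D)) \cong H^0(E, \OO(-D))^\vee = 0.
\end{equation}

\subsection{Models}

From now on, $R$ denotes a complete discrete valuation ring with uniformizer $t$, valuation $v$, fraction field $K$, and algebraically closed residue field $k$. A \emph{family} over $R$ is a flat projective $R$-scheme $Z$ whose special fiber $Z_0$ is a curve. Cohomology and base change shows that $H^0(Z,\OO) = R$, that $H^1(Z, \OO) \cong R$, and that $H^0(Z, \omega_{Z/R})$ is free of rank one with reduction $H^0(Z_0, \omega_{Z_0})$. If the generic fiber is smooth, then $Z$ is normal. We write $p(0)$ for the closed point of a section $p$.

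\begin{definition}
Let $X \in \M_{1,n}(K)$. An \emph{extension} of $X$ is an object of $\U(R)$ with generic fiber $X$. A \emph{core model} of $X$ is a family $Z$ with generic fiber $X$ such that $Z_0$ is a core, the points $p_i(0)$ are smooth on $Z_0$, and every component of $Z_0$ contains one of them. These points may coincide. In both cases, levels refer to the special fiber, and isomorphisms are required to be the identity on $X$.
\end{definition}

The usual stabilization procedure lets us pass between the two notions.

\begin{lemma} \label{lem:tails}
Contraction of tails is a level-preserving bijection from isomorphism classes of extensions of $X$ to isomorphism classes of core models $Z$ of $X$ with $s(Z) \neq c(Z)$.
\end{lemma}

\begin{proof}
Let $C$ be an extension, with retraction $\rho : C_0 \to E$ onto the core. For each component of $E$ choose a section through a smooth point of $C_0$ on it, and let $D$ be their sum. Since $\rho_*\OO = \OO$ and $R^1\rho_*\OO = 0$, we have $H^i(C_0, \OO(dD)) = H^i(E, \OO(dD))$. By \eqref{eq:vanishing}, the ring $\bigoplus_{d \geq 0} H^0(C, \OO(dD))$ therefore reduces modulo $t$ to $\bigoplus_{d \geq 0} H^0(E, \OO(dD))$. Its $\Proj$ is a family $Z$ with a morphism $C \to Z$ that is the identity on $X$ and $\rho$ on the special fiber. This is the unique normal contraction of the tails. By (S2) it is a core model with $s(Z) \neq c(Z)$.

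Conversely, given such a core model $Z$, repeatedly blow up points lying on two or more of the sections $p_i$. Each blowup attaches a $\PP^1$ at a smooth point of the special fiber and lowers the intersection numbers of the sections involved. The process ends with a family $\widetilde Z$ in which the sections are disjoint. The exceptional curves with fewer than three special points form chains of unmarked $(-2)$-curves. Contracting these chains to nodes gives, by (S2), an extension $C(Z)$ whose tails contract to $Z$.

It remains to see that any extension $C$ contracting to $Z$ is $C(Z)$. Resolve the surface $C$ at all nodes of $C_0$ lying on tails, by inserting chains of $(-2)$-curves. The result $\widetilde C \to Z$ is an isomorphism away from finitely many regular points of $Z$, over which $\widetilde C$ is regular. Hence it is a composite of blowups of points \cite[Section 9.2]{liu}. Over each center lies a $(-1)$-curve of $\widetilde C$. That curve meets the rest of the fiber only once, so by (S2) it carries at least two markings. Thus each center lies on two sections. As the sections are disjoint in $\widetilde C$, we get $\widetilde C = \widetilde Z$ and $C = C(Z)$.
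\end{proof}

\section{Contractions of the special fiber} \label{sec:contractions}

Here is the construction on which everything else rests. The generic fiber is allowed to be singular.

\begin{theorem} \label{thm:rescale}
Let $Z$ be a family over $R$ whose special fiber is a core. Let $q_1, \ldots, q_m$ be disjoint sections in the smooth locus which together meet every component of $Z_0$. Let $Y$ be the blowup of $Z$ at the points $q_j(0)$, with exceptional curves $F_j$, and let $Y^\circ \subseteq Y$ be the complement of the strict transform of $Z_0$.

Then $Y^\circ$ is an open subscheme of a family $Z^+$ with generic fiber $Z_K$ and special fiber $E_m$. For suitable local equations $z_j$ of the sections $q_j$, the curve $F_j \cap Y^\circ$ is identified with the $j$th affine line of $E_m$ by $w_j = z_j/t$.
\end{theorem}

\begin{proof}
Let $D = \sum q_j$, an ample divisor, and let $z_j$ be a local equation for $q_j$ at $q_j(0)$. By \eqref{eq:vanishing} and base change, taking polar parts gives for each $d \geq 1$ an exact sequence
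\[
  0 \longrightarrow R \longrightarrow H^0(Z, \OO(dD)) \longrightarrow \bigoplus_{j=1}^m \bigoplus_{e=1}^d R\,z_j^{-e} \overset{\partial}{\longrightarrow} H^1(Z, \OO) \longrightarrow 0.
\]
Fix an isomorphism $H^1(Z, \OO) \cong R$. Since $H^1(Z, \OO(q_j)) = 0$ as well, each $\partial(z_j^{-1})$ is a unit. Multiplying $z_j$ by this unit, we arrange that $\partial(z_j^{-1}) = 1$.

Let $\widetilde D \subseteq Y$ be the strict transform of $D$, and put
\[
  A_d = H^0(Y, \OO(d\widetilde D)), \qquad A = \bigoplus_{d \geq 0} A_d, \qquad Z^+ = \Proj A, \qquad u_j = t/z_j.
\]
The order of a series $\sum_e b_e z_j^e$ along $F_j$ is $\min_e (v(b_e) + e)$. Hence $A_d$ consists of the $f \in H^0(Z, \OO(dD))$ whose polar part at each $q_j$ lies in $R[u_j]$. We have $\partial(u_j) = t$, while $\partial(u_j^e) \in t^2R$ for $e \geq 2$. We therefore get an exact sequence
\begin{equation} \label{eq:polar}
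  0 \longrightarrow R \longrightarrow A_d \longrightarrow \bigoplus_{j=1}^m \bigoplus_{e=1}^d R\,u_j^{e} \overset{\partial/t}{\longrightarrow} R \longrightarrow 0.
\end{equation}
Its terms are free, so it stays exact modulo $t$. There $\partial/t$ becomes the sum of the coefficients of $u_1, \ldots, u_m$.

A function $f \in A_d$ restricts on $F_j$ to a polynomial $f_j \in k[u_j]$, whose nonconstant part is the polar part of $f$ modulo $t$. Also, $f$ is regular, hence constant, on the strict transform of $Z_0$, which meets $F_j$ at $u_j = 0$. So the values $f_j(0)$ agree. By \eqref{eq:polar}, the map $f \mapsto (f_j)$ identifies $A_d/tA_d$ with the elements of degree at most $d$ in the ring \eqref{eq:Em}. In other words, $A/tA$ is the section ring of the ample divisor $\sum_j \{u_j = \infty\}$ on $E_m$. By Nakayama's lemma in each degree, $A$ is finitely generated. Thus $Z^+$ is flat and projective, with special fiber $E_m$ and generic fiber $Z_K$.

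Finally, $\OO(2\widetilde D)$ is generated by the function $1$ and a lift of $(u_j^2)_j$, so we have a morphism $Y \to Z^+$. On $Y^\circ$ it is an isomorphism of generic fibers and the stated open immersion of special fibers. Since $Y^\circ$ is flat over $R$, the map $Y^\circ \to Z^+$ is an open immersion \cite[17.9.5]{ega}.
\end{proof}

\begin{definition}
Let $Z$ be a core model of $X$. Its \emph{rescaling} $Z^+$ is obtained from Theorem \ref{thm:rescale} by taking for $q_1, \ldots, q_m$ one marking from each block of $c(Z)$. We write $Z^{(r)}$ for the result of rescaling $r$ times. The \emph{lattice} of $Z$ is
\[
  \Lambda(Z) = H^0(Z, \omega_{Z/R}) \subseteq H^0(X, \omega_X).
\]
\end{definition}

Since $\omega_{Z_0}$ is trivial, a generator of $\Lambda(Z)$ generates $\omega_{Z/R}$ at every point.

\begin{lemma} \label{lem:step}
The rescaling $Z^+$ is a core model of $X$, and
\[
  s(Z^+) = c(Z), \qquad \Lambda(Z^+) = t^{-1}\Lambda(Z).
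\]
Moreover, $c(Z^{(r)})$ is discrete for large $r$.
\end{lemma}

\begin{proof}
A section $p_i$ through $q_j(0)$ has $z_j(p_i) \in tR$. So it lifts to $Y^\circ$ with $w_j(p_i) = z_j(p_i)/t$, and it meets the $j$th affine line of $E_m$. Thus $Z^+$ is a core model and $s(Z^+) = c(Z)$. The same formula shows that rescaling lowers each positive intersection number $v(z_j(p_i) - z_j(p_{i'}))$ by one, so the sections eventually become disjoint. Near $q_j(0)$, a generator $\omega$ of $\Lambda(Z)$ is a unit times $dz_j = t\,dw_j$. Hence $\omega$ vanishes to order exactly one along $F_j$, and $t^{-1}\omega$ generates $\Lambda(Z^+)$.
\end{proof}

\begin{lemma} \label{lem:lattice}
Two core models of $X$ with the same lattice are isomorphic.
\end{lemma}

\begin{proof}
Let $\omega$ generate $\Lambda(Z) = \Lambda(Z')$, and let $g : Z' \dashrightarrow Z$ be the birational map given by the identity of $X$. As $Z'$ is normal, $g$ is defined at the generic point of each component $F$ of $Z'_0$. It cannot contract $F$ to a smooth point of $Z_0$. Indeed, $\omega$ is a regular relative one-form near such a point, so $g^*\omega = \omega$ would restrict to zero on $F$, whereas $\omega$ generates $\omega_{Z'/R}$.

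Let $\Gamma \subseteq Z \times_R Z'$ be the closure of the graph of $g$. We have just seen that $\Gamma \to Z$ has finite fibers over the smooth locus of $Z/R$. By Zariski's main theorem it is an isomorphism over that locus, and by symmetry the same holds for $\Gamma \to Z'$. Each section $p_i$ lies in the smooth locus of both models, so $g$ is an isomorphism between neighborhoods of $p_i(0)$ in $Z'$ and in $Z$. Every component of either special fiber contains some $p_i(0)$, so neither $g$ nor $g^{-1}$ contracts any component. Both projections from $\Gamma$ are therefore finite and birational, hence isomorphisms.
\end{proof}

\section{Construction of the $Q$-stable compactifications} \label{sec:construction}

Before applying the valuative criterion, we check irreducibility and openness.

\begin{lemma} \label{lem:smoothing}
Let $C \in \U(k)$ have core $E$, and let $R = k[[t]]$.
\begin{enumerate}
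  \item There is a family over $R$ with special fiber $E$ and smooth generic fiber.
  \item If $Z$ is any family over $R$ with special fiber $E$, then $C$ is a specialization in $\U$ of $Z_K$, marked by suitable sections through the points $\bar p_i$.
\end{enumerate}
In particular, $\M_{1,n}$ is dense in $\U$, and $\U$ is irreducible.
\end{lemma}

\begin{proof}
Nodal curves are smoothable. To smooth $E_m$, apply Theorem \ref{thm:rescale} to a constant smooth family with $m$ disjoint sections. For (2), blowing up a smooth point of the special fiber attaches a $\PP^1$ there. So we can build the tails of $C$ one component at a time, without changing the generic fiber, and then lift the markings to sections by Hensel's lemma. The last assertion follows since $\M_{1,n}$ is irreducible.
\end{proof}

\begin{lemma} \label{lem:open}
The substack $\Mbar_{1,n}(Q)$ is open in $\U$.
\end{lemma}

\begin{proof}
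The levels are constructible functions. Indeed, over an integral base, the components and singular points of the geometric generic fiber spread out over a dense open set after a generically finite base change. So it suffices to show that $Q$-stability is preserved by generization. As $Q$ is downward closed, this follows from the inequalities
\[
  c(C_0) \preceq c(C_K), \qquad s(C_K) \preceq s(C_0) \qquad \text{for } C \in \U(R).
\]
To prove them, we may assume that the components and singular points of the geometric generic fiber are defined over $K$.

A generator of $H^0(C, \omega_{C/R})$ vanishes exactly on the tails of the two fibers. The closure of a tail of $C_K$ has connected special fiber, contained in this zero set, and so in a single tail of $C_0$. This gives the first inequality.

For the second, we may suppose that $C_K$ has an elliptic point. Being at worst nodal is an open condition, so the closure $\epsilon$ of this point passes through the elliptic point of $C_0$. In both fibers, the singularity level records which markings lie in the same connected component of the complement of $\epsilon$. Now every idempotent function on $C_K - \epsilon$ extends to $C - \epsilon$. To see this, write it locally as $f/t^r$ with $f$ regular and $r \geq 0$ minimal. Then $f^2 = t^rf$, and if $r > 0$ the reducedness of $C_0$ forces $t \mid f$, a contradiction. Hence markings in different connected components of $C_K - \epsilon$ specialize to different connected components of $C_0 - \epsilon$.
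\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Smooth curves are $Q$-stable. By (S3) and the two lemmas above, $\Mbar_{1,n}(Q)$ is an irreducible Deligne--Mumford stack of finite type, open in $\U$, in which $\M_{1,n}$ is dense. The valuative criteria for separatedness and properness may be tested with the generic point in a dense open substack; see \cite[Theorems 4.18, 4.19]{dm} and \cite{stacks}. So we must show that each $X \in \M_{1,n}(K)$ has a $Q$-stable extension after a finite extension of $K$, and that any two $Q$-stable extensions of $X$ are isomorphic.

\emph{Existence.} After a finite extension of $K$, stable reduction \cite{dm, knudsen} and Lemma \ref{lem:tails} give a core model $Z$ with $s(Z) = \bot$. By Lemma \ref{lem:step} there is a least $r \geq 0$ with $c(Z^{(r)}) \notin Q$. Then $s(Z^{(r)})$ is $\bot$ if $r = 0$, and is $c(Z^{(r-1)}) \in Q$ otherwise. In particular the two levels of $Z^{(r)}$ differ, and Lemma \ref{lem:tails} turns $Z^{(r)}$ into a $Q$-stable extension.

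\emph{Uniqueness.} Let $Z$ and $Z'$ be the core models of two $Q$-stable extensions. Their lattices lie in the same one-dimensional $K$-vector space, so after exchanging them if necessary we have $\Lambda(Z') = t^{-r}\Lambda(Z)$ with $r \geq 0$. By Lemmas \ref{lem:step} and \ref{lem:lattice}, $Z' \cong Z^{(r)}$. If $r > 0$, then
\[
  c(Z) = s(Z^{(1)}) \preceq s(Z^{(2)}) \preceq \cdots \preceq s(Z^{(r)}) = s(Z') \in Q,
\]
which contradicts $c(Z) \notin Q$. Hence $Z' \cong Z$, and the extensions are isomorphic by Lemma \ref{lem:tails}.
\end{proof}

\section{Classification of Gorenstein modular compactifications} \label{sec:classification}

We need only two kinds of curves for each partition.

\begin{definition}
Let $P = \{B_1, \ldots, B_m\}$ be a non-discrete partition. Let $V_P \subseteq \mathbb{A}^n_{\Z[1/6]}$ be the open set of points $a$ with $a_i \neq a_{i'}$ whenever $i \neq i'$ share a block. Define morphisms
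\[
  S : V_P \longrightarrow \U, \qquad T : \M_{1,m} \times V_P \longrightarrow \U
\]
as follows. The curve $S(a)$ is $E_m$, with $p_i$ placed at $w_j = a_i$ for $i \in B_j$. To form $T(E, q, a)$, start with the smooth curve $(E, q_1, \ldots, q_m)$. If $B_j = \{i\}$, put $p_i = q_j$. If $|B_j| \geq 2$, glue the point $\infty$ of a copy of $\PP^1$ to $q_j$, and place $p_i$ at $a_i$ on this copy for $i \in B_j$.
\end{definition}

\begin{lemma} \label{lem:generic}
Let $\M \subseteq \U$ be open, and let $C$ be a curve in $\M$. If $s(C) = P$, then $S^{-1}(\M)$ is nonempty. If $c(C) = P$, then $T^{-1}(\M)$ is nonempty.
\end{lemma}

\begin{proof}
It suffices to find a generization of $C$ of the required form. In the first case, apply Lemma \ref{lem:smoothing}(2) to the constant family with fiber $E_m$. In the second, smooth the core by Lemma \ref{lem:smoothing}(1) and lift the $m$ distinct points among the $\bar p_i$ to sections. Smooth each tail as a stable pointed curve of genus zero, counting its attaching point as a marking, and glue it back along the corresponding section.
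\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separated}]
By (S2), $Q$ omits the discrete partition. Fix $P = \{B_1, \ldots, B_m\} \in Q$, so that $S^{-1}(\M)$ is nonempty by Lemma \ref{lem:generic}.

We will use the following construction twice. Take $a \in V_P(k)$ with $S(a)$ in $\M$. Take any core $E$ over $k$, with distinct smooth points $q_1, \ldots, q_m$ meeting every component. Let $R = k[[t]]$, and apply Theorem \ref{thm:rescale} to $Z = E \times \Spec R$ and the constant sections $q_j$. For $i \in B_j$, let $p_i$ be the section through $q_j(0)$ given by
\[
  z_j(p_i) = t\,a_i.
\]
With these markings, the special fiber of $Z^+$ is $S(a)$. Since $\M$ is open, the whole family $Z^+$ belongs to $\M$.

To see that $Q$ is downward closed, let $P' \preceq P$ have $l$ blocks. Take $E = E_l$, index its components by the blocks of $P'$, and put $q_j$ on the component whose block contains $B_j$. The generic fiber of $Z^+$ is then a curve in $\M$ of singularity level $P'$. So $P' \in Q$, and $Q \in \mathfrak{Q}_n$.

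Now let $\M$ be separated, and suppose that it contains a curve of core level $P$. By Lemma \ref{lem:generic}, both $T^{-1}(\M)$ and $\M_{1,m} \times S^{-1}(\M)$ are nonempty open substacks of the irreducible stack $\M_{1,m} \times V_P$. Apply the construction to a geometric point $(E, q, a)$ of their intersection. Blowing up $Z$ at the points $q_j(0)$ with $|B_j| \geq 2$ gives a pointed family with special fiber $T(E,q,a)$, so this family also belongs to $\M$. It has the same pointed generic fiber as $Z^+$. But its special fiber is nodal and that of $Z^+$ is not, contradicting separatedness.

Thus no curve in $\M$ has its core level in $Q$. Every curve in $\M$ has its singularity level in $Q \cup \{\bot\}$ by definition, so $\M \subseteq \Mbar_{1,n}(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $\M$ be a modular compactification. By Theorem \ref{thm:separated}, it is a nonempty open substack of some $\Mbar_{1,n}(Q)$. It is also closed there, because $\M$ is proper and $\Mbar_{1,n}(Q)$ is separated. Since $\Mbar_{1,n}(Q)$ is irreducible, the two are equal. Finally, $\M$ determines $Q$, because the curves $S(a)$ attached to a non-discrete partition $P$ are $Q$-stable exactly when $P \in Q$.
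\end{proof}

\end{document}
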